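\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Robust Price Discrimination via a Random Surplus Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer segments a market on behalf of buyers without knowing the seller's valuation. Arieli, Babichenko, Madmon and Tennenholtz proved that a mixture of buyer-optimal segmentations keeps her regret within a $\frac1e$-fraction of the optimal buyer surplus at seller valuation zero. We give a proof of a few lines. The designer draws a surplus target $y$ with density $1/y$, and segments for the highest seller valuation at which that target can be met. The guarantee is then the integral of a constant. The same parametrization gives a short proof that the bound is tight for two buyer types.
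\end{abstract}

\section{Introduction}

A seller posts a price to a buyer. Before he does so, a \emph{designer} who observes the buyer's valuation sends him a signal about it, and thereby splits the market into segments. When the seller's own valuation $s$ is known, \citet{bbm} determine the largest buyer surplus $U^*(s)$ that a segmentation can produce.

\citet{abmt} ask how much is lost when $s$ is unknown. Their main result (Theorem~\ref{thm:main} below) is that a single segmentation comes within $U^*(0)/e$ of $U^*(s)$ for every $s$. It is obtained by guessing the seller's valuation at random and segmenting optimally for the guess. They also show that no segmentation does better when there are two buyer types (Theorem~\ref{thm:binary}).

This note gives simpler proofs of both theorems, with no loss of generality. The theorems and the distribution of the guess are due to \citet{abmt}. Our contribution is the argument, which uses none of their lemmas.

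\paragraph{Techniques} The original proof of Theorem~\ref{thm:main}, the only one we know of, passes to a zero-sum game in which both players pick seller valuations. It bounds the payoffs by those of a second game and removes dominated strategies. It then relies on two lemmas. One describes the shape of $U^*$: absolutely continuous, piecewise differentiable, first flat and then strictly decreasing. The other computes an equilibrium of the second game from the indifference conditions of both players.

All of these steps can be dropped if the designer randomizes over \emph{surplus levels}. Fix a level $y$, and segment optimally for the highest seller valuation at which $y$ is achievable. Sellers with lower valuations charge lower prices, so this one segmentation delivers $y$ \emph{whenever any segmentation does}. If $y$ is drawn with density $1/y$, each achievable level contributes $y\cdot\frac{dy}{y}=dy$ to the buyer's surplus. There is just enough probability to cover the levels from $U^*(0)/e$ to $U^*(0)$, and only the levels below $U^*(0)/e$ are lost.

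For Theorem~\ref{thm:binary} we again choose a distribution of surplus levels. One inequality per segment then replaces the concavification and the case analysis of the original proof.

\paragraph{Paper structure} Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:binary} proves tightness for two types. Section~\ref{sec:ext} treats restricted seller valuations and generalized regret, and Section~\ref{sec:disc} concludes. The appendix, which is optional, shows that the main proof can also do without the formula of \citet{bbm}.

\subsection{Related Work}

\paragraph{Third-degree price discrimination} The model is that of \citet{bbm}, as extended by \citet{abmt}. From the latter paper we take the idea of mixing optimal segmentations, and the observation that a segmentation built for one seller valuation performs at least as well at all lower ones. \citet{dltz} study a seller whose cost is private but drawn from a known distribution. They characterize the achievable welfare outcomes, and use the same monotonicity of prices in costs.

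\paragraph{Robust pricing and persuasion} The density $1/y$, the integral that goes with it, and the worst-case distribution of Section~\ref{sec:binary} come from the minimax-regret pricing problem of \citet{bs08}; see also the survey of \citet{hartline}. \citet{abmt} point out that this problem is a special case of their auxiliary game, and view their analysis as an extension of it. Our proof shows that the special case already suffices: the target $y$ acts as a posted price, and $U^*(s)$ acts as the valuation that accepts or rejects it. The distributions in Section~\ref{sec:ext} are likewise the known ones for pricing on an interval \citep{bs08,em,abb}. In binary-action persuasion with monotone utilities, \citet{btxz} obtain regret at most $1/e$ by randomizing the probability mass that the sender pools. That mass plays a role similar to our target.

\section{Preliminaries: Known Seller Valuation}\label{sec:prelim}

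The buyer's valuation lies in $B=\{b_1,\dots,b_n\}$, where $0<b_1<\dots<b_n$, and has a full-support prior $\mu$. A \emph{segment} is a distribution $p\in\Delta(B)$, and its demand at price $b$ is $D_p(b)=\sum_{j:\,b_j\ge b}p_j$. A \emph{segmentation} is a distribution $\sigma$ over segments with $\E_{p\sim\sigma}[p]=\mu$. Any mixture of segmentations is a segmentation.

In segment $p$, a seller with valuation $s\ge0$ charges $\pi(p;s)$, the lowest maximizer of $(b-s)D_p(b)$ over $b\in B$. Writing $z^+=\max\{z,0\}$, the buyer surplus of a segment and of a segmentation are
\[
U(p;s)=\sum_{j}p_j\,\bigl(b_j-\pi(p;s)\bigr)^+ ,\qquad U(\sigma,s)=\E_{p\sim\sigma}\bigl[U(p;s)\bigr].
\]
Both are nonnegative, and the surplus of a mixture of segmentations is the average of their surpluses.

Let $U^*(s)=\max_\sigma U(\sigma,s)$. \citet{bbm} show that the maximum is attained and equals efficient welfare minus uniform-price profit:
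\begin{equation}\label{eq:bbm}
U^*(s)=\sum_j\mu_j(b_j-s)^+-\max_{b\in B}\,(b-s)^+D_\mu(b).
\end{equation}
The main proof takes from this formula only that $U^*$ is continuous and vanishes for $s\ge b_n$. Its other ingredient is the standard fact that higher costs lead to higher prices.

\begin{lemma}\label{lem:mono}
For every segmentation $\sigma$, the surplus $U(\sigma,s)$ is nonincreasing in $s$.
\end{lemma}

\begin{proof}
Fix $p$ and $s<s'$. A price $b<\pi(p;s)$ is strictly less profitable than $\pi(p;s)$ at valuation $s$. Moving to $s'$ lowers the profit of each price by $s'-s$ times its demand, and $b$ has weakly larger demand. So $b$ is still strictly less profitable than $\pi(p;s)$ at $s'$. Hence $\pi(p;s')\ge\pi(p;s)$, and $U(p;s')\le U(p;s)$. Now average over $p\sim\sigma$.
\end{proof}

Put $M=U^*(0)$. By the lemma, $U^*$ is nonincreasing, so $0\le U^*(s)\le M$. If $M=0$, every segmentation is optimal for every $s$. We therefore assume $M>0$.

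\section{The Regret Bound}\label{sec:main}

Now suppose that the designer must choose $\sigma$ without knowing $s$. The \emph{regret} of $\sigma$ and the \emph{overall regret} are
\[
R(\sigma)=\sup_{s\ge0}\,\{U^*(s)-U(\sigma,s)\},\qquad R=\inf_\sigma R(\sigma).
\]
For each $s$, fix any optimal segmentation $\sigma^*(s)$. The choice is arbitrary, except that it must be measurable in $s$ for the following mixtures to be defined.

\begin{definition}[\citealp{abmt}]
A \emph{BBM segmentation} is a mixture $\E[\sigma^*(s_D)]$, where $s_D$ is a random seller valuation.
\end{definition}

\begin{theorem}[\citealp{abmt}]\label{thm:main}
For every prior, $R\le U^*(0)/e$. Moreover, for every choice of $\sigma^*(\cdot)$, some BBM segmentation $\sigma$ has $R(\sigma)\le U^*(0)/e$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.}]
For a target $y\in(0,M]$, let $s_y$ be the largest $s$ with $U^*(s)\ge y$. It exists because $U^*$ is continuous, starts at $M$ and eventually vanishes. If $y\le U^*(s)$, then $s\le s_y$, and Lemma~\ref{lem:mono} gives $U(\sigma^*(s_y),s)\ge U(\sigma^*(s_y),s_y)=U^*(s_y)\ge y$. Since surplus is never negative, for every $s$ we have
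\begin{equation}\label{eq:key}
U(\sigma^*(s_y),s)\ \ge\ y\cdot\one\{y\le U^*(s)\}.
\end{equation}
Draw $Y$ with density $1/y$ on $[M/e,M]$, which has total mass $\ln e=1$, and let $\sigma=\E[\sigma^*(s_Y)]$. (The map $y\mapsto s_y$ is monotone, hence measurable.) If $U^*(s)\le M/e$, the loss at $s$ is at most $M/e$. Otherwise, \eqref{eq:key} gives
\[
U(\sigma,s)\ \ge\ \int_{M/e}^{U^*(s)}y\cdot\frac{dy}{y}\ =\ U^*(s)-\frac Me. \qedhere
\]
\end{proof}

\begin{remark}
The guess $s_D=s_Y$ has the distribution found by \citet{abmt}. Indeed, whenever $U^*(t)\ge M/e$,
\[
\Pr(s_D\ge t)=\Pr\bigl(Y\le U^*(t)\bigr)=1+\ln\bigl(U^*(t)/M\bigr).
\]
Differentiating gives their hazard-rate density $-(U^*)'(t)/U^*(t)$.
\end{remark}

\section{Tightness for Two Buyer Types}\label{sec:binary}

\begin{theorem}[\citealp{abmt}]\label{thm:binary}
If $n=2$, then $R=U^*(0)/e$, and a BBM segmentation attains this value.
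\end{theorem}

Let $d=b_2-b_1$. For two types, \eqref{eq:bbm} reads
\begin{equation}\label{eq:two}
U^*(s)=\min\{\mu_2 d,\ \mu_1(b_1-s)^+\}.
\end{equation}
The lower bound comes from a random seller whose optimal surplus has a truncated equal-revenue distribution.

\begin{lemma}\label{lem:hard}
Let $n=2$ and $0<a\le M$. There is a random seller valuation $S$, with $0\le S\le b_1-a/\mu_1$, such that
\[
\E[U^*(S)]=a+a\ln(M/a)\qquad\text{and}\qquad \E[U(\sigma,S)]\le a\quad\text{for every segmentation }\sigma.
\]
\end{lemma}

\begin{proof}
Let $V\in[a,M]$ satisfy $\Pr(V\ge v)=a/v$ for $v\in[a,M]$. Then $\E[V]=a+a\ln(M/a)$, and $v\Pr(V\ge v)\le a$ for all $v\ge0$. Put $S=b_1-V/\mu_1$. Since $V\le M=\min\{\mu_2d,\mu_1b_1\}$, we have $S\ge0$, and \eqref{eq:two} gives $U^*(S)=V$.

In a segment $p$, the surplus is $p_2d$ if the seller charges $b_1$, and zero otherwise. He charges $b_1$ exactly when $p_1(b_1-S)\ge p_2d$, that is, when $p_1V\ge\mu_1p_2d$. If $p_1=0$, this never happens. If $p_1>0$, then
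\[
\E[U(p;S)]=p_2d\cdot\Pr\Bigl(V\ge\frac{\mu_1p_2d}{p_1}\Bigr)\le\frac{a\,p_1}{\mu_1}.
\]
So the bound $a\,p_1/\mu_1$ holds in every segment. Its average over $p\sim\sigma$ is $a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:binary}.}]
Take $a=M/e$ in Lemma~\ref{lem:hard}. Every $\sigma$ has $R(\sigma)\ge\E[U^*(S)-U(\sigma,S)]\ge M/e$. Theorem~\ref{thm:main} supplies a BBM segmentation that meets this bound.
\end{proof}

\section{Extensions}\label{sec:ext}

Inequality \eqref{eq:key} can be averaged against any distribution of targets. Let $0<a\le M$ and $c>0$ satisfy $q:=1-c\ln(M/a)\ge0$. Give $Y$ density $c/y$ on $[a,M]$ and an atom of mass $q$ at $a$. The resulting BBM segmentation satisfies
\begin{equation}\label{eq:general}
U(\sigma,s)\ \ge\ qa+c\,\bigl(U^*(s)-a\bigr)\qquad\text{whenever }U^*(s)\ge a.
\end{equation}
This recovers the two extensions of \citet{abmt} and also gives a multiplicative guarantee. Lemma~\ref{lem:hard} shows that all three bounds are tight for two types.

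\subsection{Restricted Seller Valuations}

\begin{proposition}\label{prop:restricted}
Suppose that $s$ is known to lie in $[0,\bar s]$, and let $m=U^*(\bar s)$.
\begin{enumerate}
\item[(i)] Some BBM segmentation has regret at most $a\ln(M/a)$, where $a=\max\{m,M/e\}$.\footnote{This is the value in Lemma~5 of \citet{abmt}. Their Proposition~1 displays the bound as $\min\{M/e,\ m\ln(M/m)\}$, which agrees with it when $m\ge M/e$. When $m<M/e$, the bound should be read as $M/e$, as the tightness claim shows.}
\item[(ii)] If $m>0$, some BBM segmentation has $U(\sigma,s)\ge U^*(s)/(1+\ln(M/m))$ for all $s\in[0,\bar s]$.
\end{enumerate}
If $n=2$, no segmentation improves on either guarantee.
\end{proposition}

\begin{proof}
For (i), take $c=1$. If $U^*(s)\ge a$, then \eqref{eq:general} bounds the loss by $a-qa=a\ln(M/a)$. If $U^*(s)<a$, then $a>m$, so $a=M/e$ and the loss is below $a=a\ln(M/a)$. For (ii), take $a=m$ and $c=1/(1+\ln(M/m))$. Then $q=c$, and \eqref{eq:general} reads $U(\sigma,s)\ge c\,U^*(s)$.

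Now let $n=2$. If $m=M$, the guarantees are regret zero and ratio one, which cannot be improved. If $m<M$, then \eqref{eq:two} gives $m\ge\mu_1(b_1-\bar s)$. In both parts $a\ge m$, so the valuation $S$ of Lemma~\ref{lem:hard} lies in $[0,\bar s]$. Subtracting the two expectations in that lemma proves tightness in (i), and dividing them proves tightness in (ii).
\end{proof}

\subsection{Generalized Regret}

\begin{proposition}
Let $\lambda\in(0,1)$ and $a=Me^{-(1-\lambda)/\lambda}$. Some BBM segmentation satisfies
\[
\sup_{s\ge0}\,\{\lambda U^*(s)-(1-\lambda)U(\sigma,s)\}\le\lambda a.
\]
If $n=2$, no segmentation achieves a smaller value.
\end{proposition}

\begin{proof}
Take $c=\lambda/(1-\lambda)$, so that $q=0$. Then $U(\sigma,s)\ge c\,(U^*(s)-a)$ for all $s$: this is \eqref{eq:general} if $U^*(s)\ge a$, and it follows from nonnegativity otherwise. Rearranging gives the bound. For $n=2$, Lemma~\ref{lem:hard} gives $\E[U^*(S)]=a/\lambda$. Hence the expected objective of any $\sigma$ is at least $a-(1-\lambda)a=\lambda a$.
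\end{proof}

\section{Discussion}\label{sec:disc}

\citet{abmt} find it surprising that the value of their auxiliary game depends on $U^*$ only through $U^*(0)$. Inequality \eqref{eq:key} explains this. The seller enters it only through the number $U^*(s)\in[0,M]$, so the shape of $U^*$ merely determines which valuation corresponds to which number. The proof applies to any decision problem in which decisions can be mixed, payoffs are nonnegative and nonincreasing in an unknown parameter $s\ge0$, and each positive achievable payoff is achievable at a largest parameter value.

\paragraph{Future directions} For $n>2$, the bound of Theorem~\ref{thm:main} need not be the exact regret, as a numerical example of \citet{abmt} indicates. We do not determine the exact value. Inequality \eqref{eq:key} ignores both the surplus in excess of a target that is met and the surplus that remains when a target is missed. These are natural places to look for a bound that depends more finely on the prior.

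\appendix

\section{The Main Theorem without Formula \eqref{eq:bbm}}

The proof of Theorem~\ref{thm:main} needs optimal segmentations to exist, measurably in $s$, and it needs the largest valuation $s_y$ to exist. Both facts follow from compactness and the usual revelation-principle argument, without the theorem of \citet{bbm}.

Let $X$ be the compact set of nonnegative $n\times n$ matrices $x$ with $\sum_i x_{ij}=\mu_j$ for all $j$. Think of $x_{ij}$ as the probability that the price is $b_i$ and the buyer's valuation is $b_j$. Let $X(s)\subseteq X$ be the closed subset on which
\[
(b_i-s)\sum_{j\ge i}x_{ij}\ \ge\ (b_k-s)\sum_{j\ge k}x_{ij}\qquad\text{for all }i,k,
\]
and let $L(x)=\sum_{i,j}x_{ij}(b_j-b_i)^+$.

Any segmentation $\sigma$ yields a matrix $x_{ij}=\E_{p\sim\sigma}[p_j\one\{\pi(p;s)=b_i\}]$ in $X(s)$, with $L(x)=U(\sigma,s)$. Conversely, given $x\in X(s)$, normalize its nonzero rows and weight them by their row sums. This is a segmentation in which the seller charges at most $b_i$ in row $i$, so its surplus is at least $L(x)$. Thus $U^*(s)=\max_{x\in X(s)}L(x)$, and every maximizer gives an optimal segmentation. The correspondence $X(\cdot)$ has a closed graph and nonempty values in a compact set, and $L$ is continuous. Under these conditions a maximizer can be chosen as a Borel function of $s$, by the measurable maximum theorem \citep[Theorem~18.19]{ab}.

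If $s\ge b_n$, any price with positive demand that is lower than $b_n$ is strictly less profitable than $b_n$. So buyers get no surplus, and $U^*(s)=0$. For $y\in(0,M]$, the set $\{s\ge0:U^*(s)\ge y\}$ is therefore the projection of the nonempty compact set
\[
\{(s,x):\ 0\le s\le b_n,\ x\in X(s),\ L(x)\ge y\}.
\]
Hence it has a largest element $s_y$.

\end{document}
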